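\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,mathrsfs,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks[3]

\begin{document}

\title[Upper bounds for extreme values of $L$-functions]
{Upper Bounds for Extreme Values of Dirichlet $L$-functions and their Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjectured upper bounds for Dirichlet $L$-functions and their derivatives are established unconditionally outside small exceptional sets. Among the roughly $Q^2$ primitive characters of conductor at most $Q$, no more than $Q^{1+C/\tau}$ satisfy
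\[
|L^{(\ell)}(1,\chi)|>\Y_\ell\,(\log_2Q+\log_3Q+\tau)^{\ell+1},
\]
where $1\le\tau\le\log_2Q$ and $\Y_\ell$ is the $\ell$-th moment of the Dickman function. For $1/2<\sigma<1$, a bound of the order predicted by Montgomery holds with at most $Q^{3-2\sigma+\varepsilon}$ exceptions. For almost all primes $q$ and almost all $t\le q^{\varepsilon}$, we obtain the conjectured asymptotic formula for the maximum of $|L^{(\ell)}(1+it,\chi)|$ over all non-principal characters modulo $q$. We also obtain the conjectured constant $e^\gamma/\pi$ in the P\'olya--Vinogradov problem with $Q^{1+o(1)}$ exceptions.
\end{abstract}

\maketitle

\section{Introduction}

The following theorems give upper bounds of the same size as the lower bounds produced by the resonance method. All of them are unconditional. We write $\log_j$ for the $j$-th iterated logarithm and $\F(Q)$ for the set of primitive characters with conductor in $(1,Q]$, so that $|\F(Q)|\asymp Q^2$. The integer $\ell\ge0$ is fixed, $\rho$ is the Dickman function, and
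\[
\Y_\ell:=\int_0^\infty u^\ell\rho(u)\,du\qquad(\Y_0=\Y_1=e^\gamma,\quad \Y_2=3e^\gamma/2).
\]

\begin{theorem}\label{T1}
There is a constant $C=C(\ell)$ with the following property. If $Q$ is large and $1\le\tau\le\log_2Q$, then all but at most $Q^{1+C/\tau}$ characters $\chi\in\F(Q)$ satisfy
\[
|L^{(\ell)}(1,\chi)|\le\Y_\ell\,(\log_2Q+\log_3Q+\tau)^{\ell+1}
\]
and
\[
\frac1{|L(1,\chi)|}\le\frac{6e^\gamma}{\pi^2}(\log_2Q+\log_3Q+\tau).
\]
\end{theorem}

\begin{remark}
Taking $\tau=\varepsilon\log_2Q-\log_3Q$, we see that Littlewood's conjectured bound $|L(1,\chi)|\le(1+\varepsilon)e^\gamma\log_2Q$ has at most $Q^{1+O_\varepsilon(1/\log_2Q)}$ exceptions. This is essentially the square root of the size of the family, or $Q^{o(1)}$ characters per modulus.
\end{remark}

\begin{theorem}\label{T2}
Let $\sigma\in(\frac12,1)$ and $\varepsilon>0$ be fixed. There is a constant $B=B(\sigma,\varepsilon)$ such that, for large $Q$, all but at most $Q^{3-2\sigma+\varepsilon}$ characters $\chi\in\F(Q)$ satisfy
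\[
\max\Big\{|L^{(\ell)}(\sigma,\chi)|,\ \frac1{|L(\sigma,\chi)|}\Big\}\le\exp\Big\{B\,\frac{(\log Q)^{1-\sigma}}{(\log_2Q)^{\sigma}}\Big\}.
\]
\end{theorem}

\begin{remark}
On average this leaves $Q^{2(1-\sigma)+\varepsilon}$ exceptions per modulus, which is the exponent in the density hypothesis for the zeros.
\end{remark}

The sizes in both theorems are best possible. For a prime $q$ and $0<\theta<1$, let $M_\ell(\sigma,q;\theta)$ be the $\lceil q^\theta\rceil$-th largest of the numbers $|L^{(\ell)}(\sigma,\chi)|$, as $\chi$ runs over the non-principal characters modulo $q$.

\begin{corollary}\label{Cor}
Let $\sigma\in(\frac12,1]$ and $2(1-\sigma)<\theta<1$ be fixed. There is $c>0$ such that all but $O(Q^{1-c})$ primes $q\in(Q/2,Q]$ satisfy
\begin{align*}
M_\ell(1,q;\theta)&=\Y_\ell\big(\log_2q+\log_3q+O(1)\big)^{\ell+1}&&\text{if }\sigma=1,\\
\log M_\ell(\sigma,q;\theta)&\asymp\frac{(\log q)^{1-\sigma}}{(\log_2q)^\sigma}&&\text{if }\sigma<1.
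\end{align*}
\end{corollary}

If we allow a very short shift along the $1$-line, then no character has to be discarded, and we get an asymptotic formula for the maximum itself.

\begin{theorem}\label{T3}
Let $T=T(Q)\le Q^{1/10}$ satisfy $(\log T)(\log_2Q)/\log Q\to\infty$, and fix $\varepsilon>0$. There is $c>0$ such that, for all but $o(Q/\log Q)$ primes $q\in(Q/2,Q]$, we have
\[
(\Y_\ell-\varepsilon)(\log_2q)^{\ell+1}\le\max_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}|L^{(\ell)}(1+it,\chi)|\le(\Y_\ell+\varepsilon)(\log_2q)^{\ell+1}
\]
for all $t\in[0,T]$ outside a set of measure at most $T^{1-c}$.
\end{theorem}

The method also applies to character sums. Let $P^+(n)$ be the largest prime factor of $n$.

\begin{theorem}\label{T4}
Let $Q$ be large.

\emph{(A)} Fix $A\ge3$. Let $2\le\tau\le\log_2Q$ and $y=e^\tau\log Q\log_2Q$. All but at most $Q^{1+6A/\tau}$ characters $\chi\in\F(Q)$ satisfy
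\[
\sum_{n\le x}\chi(n)=\sum_{\substack{n\le x\\P^+(n)\le y}}\chi(n)+O\Big(\frac{\tau x}{\log_2Q}\Big)\qquad\text{for all }x\le(\log Q)^A.
\]

\emph{(B)} Fix $\varepsilon>0$. All but at most $Q^{1+o(1)}$ characters $\chi\in\F(Q)$ satisfy
\[
\max_x\Big|\sum_{n\le x}\chi(n)\Big|\le\Big(\frac{e^\gamma}\pi+\varepsilon\Big)\sqrt q\,\log_2Q,
\]
where $q$ is the conductor of $\chi$.
\end{theorem}

To the right of the critical line, the lower bounds for extreme values are believed to be essentially final. Montgomery \cite{M2} showed that $\log|\zeta(\sigma+it)|$ reaches the order $(\log t)^{1-\sigma}(\log_2t)^{-\sigma}$ for $\frac12<\sigma<1$, and conjectured that this is the maximal order. Aistleitner, Mahatab and Munsch \cite{AMM} found values of $|\zeta(1+it)|$ of size $e^\gamma(\log_2t+\log_3t+O(1))$, in agreement with a conjecture of Granville and Soundararajan \cite{GS2}. Both lower bounds were transferred to characters of prime modulus by Aistleitner, Mahatab, Munsch and Peyrot \cite{AMMP}.

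Derivatives were taken up by Yang \cite{Y1}, who proved lower bounds for $\zeta^{(\ell)}$ and conjectured an asymptotic formula for its maximum on the $1$-line. In \cite{Y2} he obtained the constant $\Y_\ell$ in the lower bound, for $\zeta^{(\ell)}(1+it)$ and for $L^{(\ell)}(1,\chi)$. Assuming a conjecture of Granville and Soundararajan \cite{GS1} on character sums, he also showed that
\begin{equation}\label{conj}
\max_{\chi\ne\chi_0}|L^{(\ell)}(1,\chi)|\sim\Y_\ell(\log_2q)^{\ell+1}\qquad(q\text{ prime}).
\end{equation}
Further lower bounds for derivatives are in \cite{CPSZ,DZ}.

The known upper bounds fall short of these sizes, even under the Generalized Riemann Hypothesis (GRH). It gives \eqref{conj} only up to a factor $2^{\ell+1}$, by Littlewood \cite{Li} and Yang \cite{Y2}. It gives the exponent $2-2\sigma$ in place of Montgomery's $1-\sigma$. In Theorem \ref{T4}(B) it gives $2e^\gamma/\pi$, twice the constant conjectured for odd characters in \cite{GS3}. A zero-free half-plane, such as the one in \cite{O}, gives less than GRH, and we do not use it.

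One therefore asks how many characters can violate the conjectures. The large sieve, used as in Elliott \cite{E}, leaves $Q^{2/(1+\varepsilon)+o(1)}$ exceptions to the bound $(1+\varepsilon)e^\gamma\log_2Q$. Granville and Soundararajan \cite[\S7]{GS2} averaged over prime moduli and found the distribution of $|L(1,\chi)|$ up to a bounded distance below the conjectured maximum. This leaves $Q^{2-c}$ exceptions for a small $c>0$. For $\sigma<1$, the distribution theorem of Lamzouri \cite{La} leaves $q^{1-c/\log_2q}$ characters modulo a prime $q$. We know of no earlier result comparable to Theorems \ref{T1}--\ref{T4}, with or without GRH.

The main ingredient is the following density theorem for very short sums over primes. Put $\pi(x,\chi,t):=\sum_{p\le x}\chi(p)p^{-it}$ and $\pi(x,\chi):=\pi(x,\chi,0)$.

\begin{proposition}\label{P1}
Fix $A\ge3$ and let $Q$ be large. Let $0\le\delta\le\frac12$, $1\le u\le\log_2Q$ and $y=e^u\log Q\log_2Q$. All but at most $Q^{1+2\delta+5A/u}$ characters $\chi\in\F(Q)$ satisfy
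\[
|\pi(x,\chi)|\le2\Big(\frac yx\Big)^{\delta}\pi(x)\qquad\text{for all }x\in[y,(\log Q)^A].
\]
\end{proposition}

Its proof uses moments whose Dirichlet polynomials can be longer than any fixed power of $Q$. The off-diagonal terms are controlled by the divisor bound. This device comes from \cite[\S7]{GS2} and is the principle behind Gallagher's larger sieve \cite{Ga}; see also \cite{X} for lower bounds to almost all prime moduli. The new point is to give up asymptotic formulas for the moments. At each scale $x$ we take the moment so high that the $Q$ principal characters account for almost all of the available upper bound. This leaves room for few other characters with a large sum.

We do not prove \eqref{conj} itself, and we obtain nothing new for $\zeta(s)$. The obstacles are described in Section \ref{Disc}.

Throughout, $\LL:=\log Q$, the parameter $Q$ is large in terms of the fixed parameters, and
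\[
L_y(s,\chi):=\prod_{p\le y}(1-\chi(p)p^{-s})^{-1}.
\]

\section{Lemmas for Dirichlet characters and $L$-functions}

\begin{lemma}\label{moment}
Let $x\le\LL^A$, and let $k$ be a positive integer with $x^k\ge Q$.

\emph{(a)} Let $\mathcal N$ be a set of $n$ positive integers not exceeding $x$, and let $E$ be the number of solutions of $b_1\cdots b_k=b_1'\cdots b_k'$ in $\mathcal N$. If $|a_b|\le1$, then
\[
\sum_{q\le Q}\ \sum_{\chi\bmod q}\Big|\sum_{b\in\mathcal N}a_b\chi(b)\Big|^{2k}\le Q^2E+Qe^{Ak}n^{2k}.
\]
If $\mathcal N$ consists of primes, then $E\le(kn)^k$.

\emph{(b)} Let $n=\pi(x)$. If $j$ is an integer with $1\le j\le k$ and $x^j\le T$, then
\[
\sum_{q\le Q}\ \sum_{\chi\bmod q}\int_0^T|\pi(x,\chi,t)|^{2k}dt\le4\pi T\Big(Q^2(kn)^k+2Qe^{Ak}\Big(\frac jn\Big)^jn^{2k}\Big).
\]
\end{lemma}

\begin{proof}
(a) Write $m=b_1\cdots b_k$ and $m'=b_1'\cdots b_k'$. By orthogonality, the modulus $q$ contributes at most $Q$ times the number of $2k$-tuples with $q\mid m-m'$. The tuples with $m=m'$ give at most $Q^2E$ in total. Any other tuple is counted for at most $d(|m-m'|)$ moduli. By Wigert's bound for the divisor function \cite[Thm 2.11]{MV},
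\[
\max_{h\le x^k}d(h)\le\exp\Big(\frac{k\log x}{\log_2(x^k)}\Big)\le e^{Ak}.
\]
For primes, unique factorization gives $E\le k!\,n^k$.

(b) The function $\Phi(v)=(\sin(v/2)/(v/2))^2$ is at least $\frac12$ on $[0,1]$, and $\int\Phi(v)e^{-iv\xi}dv=2\pi\max(1-|\xi|,0)$. Insert the majorant $2\Phi(t/T)$ and argue as in (a). Each tuple now has weight at most $4\pi T$, and only the tuples with $|\log(m/m')|<1/T$ occur.

To count these, fix all the primes except $b_1,\dots,b_j$. The logarithm of the integer $b_1\cdots b_j\le T$ then lies in a given open interval of length $2/T$. So this integer takes at most two values, and there are at most $2\,j!\,n^{2k-j}$ such tuples.
\end{proof}

\begin{lemma}\label{trunc}
Fix $\sigma_0\in[\frac12,1)$, $\eta>0$ and $A\ge3/\eta$, and put $X=\LL^A$. Let $\chi\in\F(Q)$ have conductor $q$, and let $|t|\le q$. Suppose that $L(w,\chi)\ne0$ for $\Re w>\sigma_0$, $|\Im w-t|\le X+4$. Then
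\[
L(s,\chi)=L_X(s,\chi)\exp\big(O(1/\LL)\big)\qquad(\sigma_0+\eta\le\Re s\le\tfrac54,\ \ |\Im s-t|\le1).
\]
\end{lemma}

\begin{proof}
Under these hypotheses, \cite[Lemma 8.2]{GS1} gives
\[
\log L(s,\chi)=\sum_{2\le n\le X}\frac{\Lambda(n)\chi(n)}{n^s\log n}+O\big((\log q)(\log X)^2X^{\sigma_0-\Re s}\big).
\]
The prime powers $p^\nu>X$ with $p\le X$ contribute $O(X^{1/2-\Re s})$ to $\log L_X(s,\chi)$. Both errors are $O(1/\LL)$.
\end{proof}

Let $N(\sigma_0,H,\chi)$ count the zeros of $L(w,\chi)$ with $\Re w\ge\sigma_0$ and $|\Im w|\le H$. The next lemma is contained in \cite[Thm 12.2]{M1}.

\begin{lemma}[Montgomery]\label{density}
For $\frac12\le\sigma_0\le1$ and $H\ge2$,
\[
\sum_{\chi\in\F(Q)}N(\sigma_0,H,\chi)\ll(Q^2H)^{3(1-\sigma_0)/(2-\sigma_0)}(\log QH)^{14}.
\]
\end{lemma}

Call $\chi\in\F(Q)$ \emph{regular} if $N(\frac9{10},Q,\chi)=0$. By Lemma \ref{density}, at most $Q^{9/10}$ characters in $\F(Q)$ are not regular.

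\begin{lemma}\label{dickman}
Let $y$ be large, and let $c_p\ge0$ satisfy $\sum_{p\le y}c_p/p\le2/\log y$. Let $f$ be multiplicative, with $0\le f\le1$ and $f(p^\nu)\ge1-\nu c_p$ for $p\le y$. Then
\[
\sum_{P^+(k)\le y}\frac{f(k)(\log k)^\ell}k=\Y_\ell(\log y)^{\ell+1}+O\big((\log y)^\ell\big).
\]
\end{lemma}

\begin{proof}
For complex $|w|\le1$ put $F(w)=\sum_{P^+(k)\le y}k^{-1+w/\log y}$. Partial summation from $\sum_{p\le v}(\log p)/p=\log v+O(1)$ gives
\[
\log\frac{F(w)}{F(0)}=\sum_{p\le y}\frac{p^{w/\log y}-1}p+O\Big(\frac1{\log y}\Big)=\int_0^w\frac{e^v-1}v\,dv+O\Big(\frac1{\log y}\Big).
\]
We have $F(0)=e^\gamma\log y+O(1)$ by Mertens' theorem, and by \cite[Thm 7.10]{MV},
\[
\int_0^\infty\rho(u)e^{wu}du=\exp\Big(\gamma+\int_0^w\frac{e^v-1}v\,dv\Big).
\]
Hence $F(w)=(\log y)\int_0^\infty\rho(u)e^{wu}du+O(1)$. Cauchy's formula for $F^{(\ell)}(0)$ proves the lemma when $f=1$.

In general, use $1-f(k)\le\sum_{p^\nu\|k}\nu c_p$ and $(\log k)^\ell\le\ell!\,(\log y)^\ell k^{1/\log y}$. Replacing $f$ by $1$ then changes the sum by at most
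\[
\ell!\,(\log y)^\ell F(1)\sum_{p\le y}c_p\sum_{\nu\ge1}\nu p^{-\nu(1-1/\log y)}\ll(\log y)^{\ell+1}\sum_{p\le y}\frac{c_p}p\ll(\log y)^\ell.\qedhere
\]
\end{proof}

\begin{lemma}\label{deriv}
Let $X=\LL^{60}$ and $\LL\le y\le\LL^3$. Let $\chi$ be regular of conductor $q$, and let $|t|\le q^{1/5}$. Suppose that $|\pi(x,\chi,t)|\le g(x)\pi(x)$ on $[y,X]$, where $g$ is continuous and $0\le g\le2$. Put $\Delta=1+\int_y^Xg(x)\,dx/x$. Then
\begin{equation}\label{disc}
L(s,\chi)=L_y(s,\chi)\exp\big(O(\Delta/\log\LL)\big)\qquad(|s-1-it|\le1/\log X)
\end{equation}
and
\[
|L^{(\ell)}(1+it,\chi)|\le\Y_\ell(\log y)^{\ell+1}+O\big(\Delta(\log\LL)^\ell\big).
\]
The implied constants depend only on $\ell$.
\end{lemma}

\begin{proof}
Write $s=1+it+w$, so that $|x^{-w}|\le e$ for $1\le x\le X$. Since $\pi(x)\ll x/\log\LL$ for $x\ge y$,
\[
\sum_{y<p\le X}\frac{\chi(p)}{p^s}=\Big[\frac{\pi(x,\chi,t)}{x^{1+w}}\Big]_y^X+(1+w)\int_y^X\frac{\pi(x,\chi,t)}{x^{2+w}}\,dx\ll\frac\Delta{\log\LL}.
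\]
The higher powers of these primes contribute $O(1/y)$ to $\log L_X(s,\chi)$. Now \eqref{disc} follows from Lemma \ref{trunc} with $\sigma_0=\frac9{10}$ and $\eta=\frac1{20}$.

On the same disc, $|L_y(s,\chi)|\le F(1)\ll\log\LL$, with $F$ as in the previous proof. Since $\Delta\ll\log\LL$, it follows that $L(s,\chi)-L_y(s,\chi)\ll\Delta$ there. By Cauchy's inequality,
\[
L^{(\ell)}(1+it,\chi)=L_y^{(\ell)}(1+it,\chi)+O\big(\Delta(\log\LL)^\ell\big).
\]
Finally $|L_y^{(\ell)}(1+it,\chi)|\le\sum_{P^+(k)\le y}(\log k)^\ell/k$, and Lemma \ref{dickman} applies.
\end{proof}

\section{Proof of Proposition \ref{P1}}

\begin{proof}
Since $|\F(Q)|\le Q^2$, we may assume that $u\ge5A$. Let $\mathcal X$ consist of $y$ and the integers in $[y,\LL^A]$. It suffices to prove the inequality for $x\in\mathcal X$ without the factor $2$.

Fix $x\in\mathcal X$, and put
\[
n=\pi(x),\qquad J=\log\frac n\LL,\qquad k=\Big\lceil\frac\LL J\Big\rceil .
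\]
From $n\ge x/\log x\ge x/(A\log\LL)$ we get $e^J\ge(e^u/A)(x/y)$. Hence
\[
e^{-J}\le\frac yx,\qquad 2\le\frac u2\le J\le\log x\le A\log\LL .
\]
It follows that $k\le2\LL/J\le\LL$, that $x^k\ge e^{Jk}\ge Q$, and that $(k/n)^k\le e^{-Jk}\le1/Q$. Lemma \ref{moment}(a) therefore gives
\begin{equation}\label{key}
\sum_{q\le Q}\ \sum_{\chi\bmod q}|\pi(x,\chi)|^{2k}\le2Qe^{Ak}n^{2k}.
\end{equation}
We have $Ak\le4A\LL/u$ and $2\delta Jk\le2\delta\LL+J$. So the number of $\chi\in\F(Q)$ with $|\pi(x,\chi)|>e^{-\delta J}n$ is at most
\[
2Qe^{Ak}e^{2\delta Jk}\le2\LL^AQ^{1+2\delta+4A/u}.
\]
All other characters satisfy $|\pi(x,\chi)|\le(y/x)^\delta\pi(x)$. Now sum over the at most $\LL^A$ elements of $\mathcal X$, and note that $2\LL^{2A}\le Q^{1/\log_2Q}\le Q^{1/u}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}
Let $2\le u\le\log_2Q$. Apply Proposition \ref{P1} with $A=60$ and $\delta=1/u$, and also discard the characters which are not regular. This removes at most
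\[
Q^{1+302/u}+Q^{9/10}\le Q^{1+303/u}
\]
characters. For the others, Lemma \ref{deriv} applies with $t=0$ and $g(x)=2(y/x)^{1/u}$, so that $\Delta\le1+2u$. We obtain
\[
|L^{(\ell)}(1,\chi)|\le\Y_\ell(\log y)^{\ell+1}+O\big(u(\log_2Q)^\ell\big).
\]
By \eqref{disc} and Mertens' theorem, we also have
\[
\frac1{|L(1,\chi)|}\le\Big(1+O\Big(\frac u{\log_2Q}\Big)\Big)\prod_{p\le y}\Big(1+\frac1p\Big)\le\frac{6e^\gamma}{\pi^2}\log y+O(u).
\]
Since $\log y=\log_2Q+\log_3Q+u$, both inequalities of the theorem hold with $\tau=cu$, for some $c=c(\ell)\ge1$. Take $C=303c$. If $\tau\ge2c$, we choose $u=\tau/c$. If $\tau<2c$, then $Q^{1+C/\tau}>|\F(Q)|$ and there is nothing to prove.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{proof}
We may assume that $\varepsilon<\sigma-\frac12$. Set
\[
\sigma_0=\sigma-\frac\varepsilon4,\qquad\delta=1-\sigma_0,\qquad\eta=\frac\varepsilon8,\qquad A=\frac{24}\varepsilon,\qquad u=\frac{20A}\varepsilon,\qquad X=\LL^A .
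\]
Proposition \ref{P1} has at most $Q^{3-2\sigma+3\varepsilon/4}$ exceptions with these parameters. Since $\sigma_0\ge\frac12$, we have
\[
\frac{6(1-\sigma_0)}{2-\sigma_0}\le3-2\sigma_0.
\]
So by Lemma \ref{density}, at most $Q^{3-2\sigma+\varepsilon/2+o(1)}$ characters have $N(\sigma_0,X+4,\chi)>0$. Together these two sets have at most $Q^{3-2\sigma+\varepsilon}$ elements.

Let $\chi$ lie in neither set, and let $|s-\sigma|\le1/\log X$. For $y\le x\le X$ we have $\pi(x,\chi)\ll y^{1-\sigma_0}x^{\sigma_0}/\log y$. Estimating the primes $p\le y$ trivially and the others by partial summation, we get
\[
\sum_{p\le X}\frac{\chi(p)}{p^s}\ll\frac{y^{1-\sigma}}{\log y}+\frac{y^{1-\sigma_0}}{\log y}\int_y^\infty x^{\sigma_0-\sigma-1}dx\ll\frac{y^{1-\sigma}}{\log y}\ll\frac{(\log Q)^{1-\sigma}}{(\log_2Q)^\sigma},
\]
with constants depending on $\sigma$ and $\varepsilon$. The higher prime powers contribute $O(1)$ to $\log L_X(s,\chi)$. By Lemma \ref{trunc}, the same bound therefore holds for $\big|\log|L(s,\chi)|\big|$ on the whole disc. Passing to $L^{(\ell)}(\sigma,\chi)$ by Cauchy's inequality costs a factor $\ell!\,(\log X)^\ell$, which is negligible.
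\end{proof}

\section{Proof of Corollary \ref{Cor}}

\subsection{Constructing the resonator}
We use the resonator of \cite{AMM,AMMP}. Let $q$ be a large prime, $\eta=(1-\theta)/7$ and $y=\eta\log q\log_2q$. Let $r$ be the completely multiplicative function with $r(p)=\max(1-p/y,0)$, and put
\[
R(\chi):=\sum_{m\ge1}r(m)\chi(m),\qquad S:=\sum_{\chi\bmod q}|R(\chi)|^2\ge q-1 .
\]
By the prime number theorem, $|R(\chi)|^2\le\prod_{p\le y}(y/p)^2\le q^{3\eta}$. For $k<q$, keeping only the terms with $k\mid m'$ gives
\begin{equation}\label{res}
\sum_{\chi\bmod q}\chi(k)|R(\chi)|^2=(q-1)\sum_{km\equiv m'\bmod q}r(m)r(m')\ge r(k)S .
\end{equation}

\subsection{The proof}
\begin{proof}
For the upper bounds, put $\varepsilon=(\theta-2(1-\sigma))/2$. Theorem \ref{T2}, or Theorem \ref{T1} with $\tau=C/\varepsilon$, leaves at most $Q^{3-2\sigma+\varepsilon}$ exceptional characters. Hence only $O(Q^{1-\varepsilon})$ primes $q\in(Q/2,Q]$ have $q^\theta$ or more of them.

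The lower bounds hold for every large prime $q$. Put
\[
D(\chi)=\sum_{k<q}\frac{\chi(k)(\log k)^\ell}{k^\sigma},\qquad V=\sum_{k<q}\frac{r(k)(\log k)^\ell}{k^\sigma}.
\]
The P\'olya--Vinogradov inequality gives $(-1)^\ell L^{(\ell)}(\sigma,\chi)=D(\chi)+o(1)$ for $\chi\ne\chi_0$. By Rankin's trick, extending $V$ to all $k\ge1$ changes it by at most
\[
\ell!\,(\log y)^\ell q^{-1/\log y}\prod_{p\le y}\big(1-p^{-\sigma+2/\log y}\big)^{-1}\le\exp\Big(-\frac{\log q}{\log y}+O(\sqrt y)\Big)=o(1).
\]
If $\sigma=1$, Lemma \ref{dickman} with $c_p=p/y$ now gives $V=\Y_\ell(\log y+O(1))^{\ell+1}$. If $\sigma<1$, the Euler product gives
\[
\log V\ge\frac12\sum_{p\le y/2}p^{-\sigma}+O(1)\gg\frac{(\log q)^{1-\sigma}}{(\log_2q)^\sigma}.
\]

Let $\mathcal E$ be the set of $\chi\bmod q$ with $|D(\chi)|>V-1$. By \eqref{res}, $\sum_\chi D(\chi)|R(\chi)|^2\ge VS$. By orthogonality, $\sum_\chi|D(\chi)|^2\ll q$. Therefore
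\[
q-1\le S\le\sum_{\chi\in\mathcal E}|D(\chi)||R(\chi)|^2\ll q^{3\eta}|\mathcal E|^{1/2}q^{1/2}.
\]
Thus $|\mathcal E|\gg q^{1-6\eta}$, and $\mathcal E$ contains more than $q^\theta$ non-principal characters.
\end{proof}

\section{Proof of Theorem \ref{T3}}

\subsection{The upper bound}
Fix a small $\kappa>0$ and put $y=\LL^{1+\kappa}$. Let $x$ be $y$ or an integer in $[y,\LL^{60}]$. With $n=\pi(x)$ and $J=\log(n/\LL)$ as before, we have $\frac\kappa2\log\LL\le J\le\log x$. Choose
\[
k=\Big\lceil\frac{2\LL}J\Big\rceil,\qquad j=\Big\lfloor\frac{\log T}{\log x}\Big\rfloor .
\]
Then $x^k\ge Q$ and $k\ll_\kappa\LL/\log\LL$. In particular $k\le\LL$, and $k=o(\log T)$ by our assumption on $T$. Also $(\log T)/(120\log\LL)\le j\le k$. Hence
\[
Q^2\Big(\frac kn\Big)^k\le1,\qquad\Big(\frac jn\Big)^j\le e^{-Jj}\le T^{-\kappa/240}.
\]
By Lemma \ref{moment}(b),
\[
\sum_{q\le Q}\ \sum_{\chi\bmod q}\operatorname{meas}\{t\in[0,T]:|\pi(x,\chi,t)|>\kappa n\}\le4\pi T\kappa^{-2k}\big(1+2Qe^{60k}T^{-\kappa/240}\big).
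\]
The right-hand side is $QT^{1-\kappa/240+o(1)}$, and there are $T^{o(1)}$ choices of $x$.

Let $\mathcal T_q$ be the set of $t\in[0,T]$ such that $|\pi(x,\chi,t)|>\kappa\pi(x)$ for some $\chi\bmod q$ and some $x\in[y,\LL^{60}]$. We have shown that
\[
\sum_{q\le Q}\operatorname{meas}\mathcal T_q\le QT^{1-\kappa/300}.
\]
Discard the moduli with $\operatorname{meas}\mathcal T_q>T^{1-\kappa/600}$, and the conductors of the characters which are not regular. This removes at most $QT^{-\kappa/600}+Q^{9/10}=o(Q/\log Q)$ moduli.

Let $q\in(Q/2,Q]$ be one of the remaining primes, and let $t\in[0,T]\setminus\mathcal T_q$. Lemma \ref{deriv} with $g=\kappa$ gives
\[
|L^{(\ell)}(1+it,\chi)|\le\big(\Y_\ell+O_\ell(\kappa)\big)(\log_2q)^{\ell+1}
\]
for every non-principal $\chi\bmod q$. It remains to take $\kappa$ small enough.

\subsection{The lower bound}
This holds for every large prime $q$ and every $|t|\le q^{1/5}$. The argument is that of \cite[Thm 2]{Y2} with a shift inserted. It uses Soundararajan's resonance method \cite{So} with the resonator of Bondarenko and Seip \cite{BS}.

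Put $y=(\log q)/(\log_2q)^3$, $b=\lfloor(\log_2q)^2\rfloor$ and $P=\prod_{p\le y}p^{b-1}$, so that $P=q^{o(1)}$. Let
\[
R(\chi)=\sum_{m\mid P}\frac{\chi(m)}{m^{it}},\qquad D(\chi)=\sum_{k\le q^{3/4}}\frac{\chi(k)(\log k)^\ell}{k^{1+it}}.
\]
By the P\'olya--Vinogradov inequality and partial summation, $(-1)^\ell L^{(\ell)}(1+it,\chi)=D(\chi)+o(1)$ for $\chi\ne\chi_0$. Since $q^{3/4}P<q$, orthogonality gives $\sum_\chi|R(\chi)|^2=(q-1)d(P)$ and
\[
\sum_\chi D(\chi)|R(\chi)|^2=(q-1)\sum_{km\mid P}\frac{(\log k)^\ell}k=(q-1)d(P)\sum_{P^+(k)\le y}\frac{f(k)(\log k)^\ell}k,
\]
where $f$ is multiplicative with $f(p^\nu)=\max(1-\nu/b,0)$. By Lemma \ref{dickman} with $c_p=1/b$, the last sum is $(\Y_\ell+o(1))(\log_2q)^{\ell+1}$. The principal character contributes only $q^{o(1)}$ to the left-hand side. Dividing by $\sum_\chi|R(\chi)|^2$ completes the proof of Theorem \ref{T3}.\qed

\section{Proof of Theorem \ref{T4}}

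\begin{proof}[Proof of \textup{(A)}]
Apply Proposition \ref{P1} with $u=\tau$ and $\delta=1/\tau$, and let $\chi$ be a character which is not exceptional. Write each $n\le x$ with $P^+(n)>y$ as $n=mp$ with $p=P^+(n)$. For a given $m\le x/y$, the sum of $\chi(p)$ over the admissible $p$ is either empty or equal to $\pi(x/m,\chi)-\pi(v,\chi)$ for some $v\in[y,x/m]$. Hence
\[
\sum_{\substack{n\le x\\P^+(n)>y}}\chi(n)\ll\frac{y^\delta}{\log y}\sum_{m\le x/y}\Big(\frac xm\Big)^{1-\delta}\le\frac x{\delta\log y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
We separate the small and large prime factors in P\'olya's expansion, as Bober, Goldmakher, Granville and Koukoulopoulos do in \cite{BGGK}. Fix a small $\kappa>0$, and put $y=\LL^{1+\kappa}$, $X=\LL^{100}$, $H=Q^{1/2}\LL$ and $e(\alpha)=e^{2\pi i\alpha}$.

For $\chi\in\F(Q)$ of conductor $q$, P\'olya's expansion \cite[\S9.4]{MV} gives
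\begin{equation}\label{polya}
\max_x\Big|\sum_{n\le x}\overline\chi(n)\Big|\le\frac{\sqrt q}{2\pi}\max_\alpha\Big|\sum_{1\le|n|\le H}\frac{\chi(n)(1-e(n\alpha))}n\Big|+O\Big(1+\frac{q\log q}H\Big).
\end{equation}
The error term is $O(\sqrt q)$. It is shown in \cite[\S3]{BGGK} that, uniformly in $\chi$, $\alpha$ and $H$,
\begin{equation}\label{smooth}
\Big|\sum_{\substack{1\le|n|\le H\\P^+(|n|)\le y}}\frac{\chi(n)(1-e(n\alpha))}n\Big|\le2e^\gamma\log y+O(1).
\end{equation}

Let $\B_1$ be the set of integers $b>1$ with all prime factors in $(y,X]$, and let $\B_2$ be the set of integers $b>1$ with all prime factors greater than $X$. Put
\[
W_i(\chi)=\sup_{\alpha\in\mathbb R,\ v\le H}\Big|\sum_{b\in\B_i,\ b\le v}\frac{\chi(b)e(b\alpha)}b\Big|.
\]
If $y<P^+(n)\le X$, then $n=ab$ uniquely with $P^+(a)\le y$ and $b\in\B_1$. If $P^+(n)>X$, then $n=ab$ uniquely with $P^+(a)\le X$ and $b\in\B_2$. Summing trivially over $a$, we see that the terms omitted from \eqref{smooth} contribute $O((W_1(\chi)+W_2(\chi))\log X)$. So it suffices to prove that $W_1(\chi)+W_2(\chi)\ll\kappa$, with an absolute implied constant, for all but $Q^{1+o(1)}$ characters.

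For $N$ a power of $2$ and $N\le v\le2N$, put
\[
S=S(\chi;N,\alpha,v)=\sum_{b\in\B_i,\ N<b\le v}\frac{\chi(b)e(b\alpha)}b.
\]
Given $\lambda\in[1/N,1]$, let $\alpha\in[0,1]$ run through multiples of $\lambda/N$, and let $v-N$ run through multiples of $\lambda N$. This grid has $O(N/\lambda^2)$ points. If $|S|\le\lambda$ on the grid, then $S\ll\lambda$ for all $\alpha$ and $v$. Below we use the inequality $d_k(m)\le k^{\Omega(m)}$ for the $k$-fold divisor function.

\textbf{Case 1: $i=1$.} Let $K=\lceil\log(1/\kappa)\rceil$. By Rankin's trick,
\[
\sum_{b\in\B_1,\ b>X^K}\frac1b\le e^{-K}\prod_{y<p\le X}\Big(1-\frac ep\Big)^{-1}\ll\kappa .
\]
There remain $O_\kappa(\log\LL)$ values of $N$, with $y/2\le N\le X^K$. Take $\lambda=(\log\LL)^{-2}$, and let $k$ be the least integer with $N^k\ge Q^{4/\kappa}$. Then $k\ll_\kappa\LL/\log\LL$.

Since $k\le\LL$, a product $m$ of elements of $\B_1$ has $d_k(m)\le m^{1/(1+\kappa)}$. We apply Lemma \ref{moment}(a) with $x=2N$, $A=100K+1$ and $a_b=Ne(b\alpha)/b$. Here $E\le N^k(2N)^{k/(1+\kappa)}$, so
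\[
\sum_{\chi\in\F(Q)}|S|^{2k}\le2^kQ^2N^{-k\kappa/(1+\kappa)}+Qe^{Ak}\le2Qe^{Ak}.
\]
Thus $|S|>\lambda$ for at most $2Qe^{Ak}\lambda^{-2k}=Q^{1+o(1)}$ characters. The number of choices of $N$ and of grid points is $\LL^{O(1)}$. Outside $Q^{1+o(1)}$ characters we therefore have $W_1(\chi)\ll\kappa+o(1)$.

\textbf{Case 2: $i=2$.} Now $X/2\le N\le H$. Take $\lambda=N^{-1/20}$, and let $k$ be the least integer with $N^k\ge Q^2$, so that $k\le\LL$. Write $S^k=\sum_{m\le(2N)^k}c_m\chi(m)$. Then $\sum_m|c_m|\le1$, and $|c_m|\le N^{-k}m^{1/100}$ because $d_k(m)\le m^{1/100}$ for $m\in\B_2$. The large sieve gives
\[
\sum_{\chi\in\F(Q)}|S|^{2k}\le\big(Q^2+(2N)^k\big)\sum_m|c_m|^2\le2(2N)^{101k/100}N^{-k}\le2N^{k/40}.
\]
So $|S|>\lambda$ for at most $2N^{k/8}\le2(Q^2N)^{1/8}$ characters. Summing over the $O(N^{11/10})$ grid points and over $N$, we find $O(Q^{1/4}H^{49/40})=O(Q^{9/10})$ exceptions. All other characters have $W_2(\chi)\ll X^{-1/20}$.
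\end{proof}

\section{Discussions and Open Problems}\label{Disc}

The principal characters contribute about $Qn^{2k}$ to the left-hand side of \eqref{key}. So that inequality is sharp apart from factors $e^{O(k)}$, and it cannot bring the number of exceptions below $Q$. In Theorem \ref{T3} the average over $t$ supplies the small saving that is missing. At $t=0$ one would have to subtract the principal characters and find cancellation in what is left.

\begin{problem}
Show that, for each fixed $\varepsilon>0$, only $o(Q/\log Q)$ characters in $\F(Q)$ satisfy $|L^{(\ell)}(1,\chi)|>(\Y_\ell+\varepsilon)(\log_2Q)^{\ell+1}$.
\end{problem}

This would prove \eqref{conj} for almost all primes. Theorem \ref{T1} misses it by a factor $Q^{O(1/\log_2Q)}$.

For the zeta function, the congruence $m\equiv m'\pmod q$ in Lemma \ref{moment} becomes the inequality $|\log(m/m')|<1/T$. There is then no modulus to average over, and we have no substitute for the divisor bound. Even the following weak analogue of Theorem \ref{T1} seems to be open.

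\begin{problem}
Are there constants $C,c>0$ such that
\[
\operatorname{meas}\big\{t\in[T,2T]:|\zeta^{(\ell)}(1+it)|>\Y_\ell(\log_2T+\log_3T+C)^{\ell+1}\big\}\le T^{1-c}
\]
for all large $T$?
\end{problem}

\end{document}
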